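# Multiple points of planar martingales under volatility uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every continuous planar martingale whose covariance rate stays between two positive multiples of the identity has points of multiplicity continuum. In every time interval these points form a set of Hausdorff dimension two. No Markov property, regularity of the volatility, or closeness to isotropy is assumed. Thus the multiple point theorems of Dvoretzky, Erdős and Kakutani and of Taylor hold for nondegenerate planar Itô processes, and quasi-surely for planar $G$-Brownian motion. We also construct a martingale with almost everywhere invertible volatility and no triple points, so uniform ellipticity cannot be weakened to ellipticity.

**Keywords:** multiple points, martingale, $G$-Brownian motion, Hausdorff dimension, Krylov's estimate

**AMS 2020 subject classifications:** 60G17, 60G44, 60G65

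## 1. Introduction and notations

For a path $X$ in $\mathbb R^2$ and a time interval $J$, let $\mathsf M_k(J)$ be the set of points visited at least $k$ times during $J$. Let $\mathsf M_{\mathfrak c}(J)$ be the set of points visited at continuum many times of $J$. For planar Brownian motion, Dvoretzky, Erdős and Kakutani (1954, 1958) proved that almost surely
$$\mathsf M_k(J)\ne\emptyset\ \text{ for all }k,\qquad \mathsf M_{\mathfrak c}(J)\neq\emptyset, \tag{1.1}$$
and Taylor (1966) proved that
$$\dim \mathsf M_k(J)=2\ \text{ for all }k. \tag{1.2}$$
Points of infinite multiplicity were studied further by Le Gall (1992) and by Bass, Burdzy and Khoshnevisan (1994).

Suppose now that the volatility is uncertain. We know only that $X$ is a continuous martingale with
$$\langle X\rangle_t=\int_0^t a_s\,ds,\qquad \mathrm{Id}\le a_s\le\Lambda\,\mathrm{Id}, \tag{1.3}$$
where $a_s$ may depend on the whole past. This is the setting of Peng's $G$-Brownian motion; see Peng (2019) and Denis, Hu and Peng (2011). Can $a$ be chosen so as to destroy (1.1) or (1.2)?

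If $a_s$ is always scalar, then $X$ is a time change of Brownian motion. For Markov processes, Rogers (1989) and Fitzsimmons and Salisbury (1989) gave criteria for multiple points in terms of Green functions. Neither approach covers (1.3), where hitting probabilities have no fixed order of magnitude. If the larger variance is always radial, $|X|$ is a time-changed Bessel process of dimension $1+1/\Lambda$, which hits zero when $\Lambda>1$. If it is always tangential, the dimension is $1+\Lambda$, and a disc of radius $r$ about the origin is hit with probability of order $r^{\Lambda-1}$.

Related anomalies for controlled walks were found by Gurel-Gurevich, Peres and Zeitouni (2014) and by Armstrong and Zeitouni (2016). Menshikov and Popov (2014) bounded the range of lattice martingales from below and asked for the optimal exponent. For $G$-Brownian motion, Wang and Zheng (2014) studied local maxima and non-differentiability, and Hu, Ji and Liu (2017) studied level sets in dimension one. We know of no earlier result giving even triple points for the whole class (1.3).

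We show that the answer to the question is no. For every $\Lambda$ and every martingale satisfying (1.3),
$$\dim\mathsf M_{\mathfrak c}(J)=2\quad\text{for all nondegenerate intervals }J,\quad\text{a.s.}$$
We also show that this fails, already for triple points, if $a_s$ is merely positive definite.

The proof rests on an anticipating form of Krylov's estimate. The path cannot spend much time in a sparse family of small squares, even if the family is selected after the path has been seen. Together with a lower bound on occupation times, this shows that the path can meet a nearly two-dimensional family of squares in a nearly two-dimensional subfamily. A branching construction iterates this statement along a Cantor set of visits.

We write $\mathscr M_\Lambda$ for the class of continuous planar martingales satisfying (1.3), on arbitrary filtered probability spaces satisfying the usual conditions. This class is invariant under translations and Brownian scaling. If $S$ is a stopping time, then on $\{S<\infty\}$ the conditional law of $X_{S+\cdot}$ given $\mathcal F_S$ is almost surely the law of a member of $\mathscr M_\Lambda$. Hence every estimate that is uniform over $\mathscr M_\Lambda$ also holds conditionally at stopping times. We use this without further comment.

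Squares are closed and parallel to the axes. For a square $Q$, let $Q^*$ and $Q^{**}$ be the open concentric squares with three and five times its side, and let $\tau_Q$ be the exit time from $Q^*$. Lebesgue measure is denoted by $|\cdot|$ and the Hilbert–Schmidt norm by $\|\cdot\|$. Positive constants $c,C$ depend only on $\Lambda$, unless a subscript indicates otherwise.

We use the following form of Krylov's estimate (Krylov, 1980, Section 2.2). If $X\in\mathscr M_\Lambda$ starts in a square $Q$ of side $\ell$, then for every Borel set $A$,
$$E\int_0^{\tau_Q}1_A(X_t)\,dt\le C\ell\,|A|^{1/2}. \tag{1.4}$$

## 2. Basic tools

Throughout this section $X\in\mathscr M_\Lambda$. The first lemma collects standard facts.

**Lemma 2.1.** *Let $Q$ be a square of side $\ell$.*

*(a) If $X_0\in Q$, then $E\tau_Q\le C\ell^2$ and $E\tau_Q^2\le C\ell^4$.*

*(b) If $X_0\in Q$ and $Q'$ is one of the four quarters of $Q$, then $E\int_0^{\tau_Q}1_{Q'}(X_t)\,dt\ge c\ell^2$.*

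*(c) If $X_0\in\overline{Q^*}$, then $X$ hits $Q$ before leaving $Q^{**}$ with probability at least some $c_*=c_*(\Lambda)>0$.*

**Proof.** Take $\ell=1$. The process $|X_t-X_0|^2-2t$ is a submartingale, so $E\tau_Q\le9$ from every starting point in $Q^*$. Hence $\tau_Q$ has a uniform exponential tail, which gives (a).

Let $\psi$ be a $10$-Lipschitz curve with $\psi(0)=X_0$. Put $Y=X-\psi$ and $q=\frac1{16}-|Y|^2$. While $q\ge0$, the drift of $e^{\lambda t}q^2$ is
$$e^{\lambda t}\big(\lambda q^2+4q\langle Y,\psi'\rangle-2q\operatorname{tr}a+4\langle aY,Y\rangle\big)\ge e^{\lambda t}\big(\lambda q^2-Cq+\tfrac14\big).$$
This is nonnegative for $\lambda=C^2$. Stopping at the first zero of $q$ gives
$$P\Big(\sup_{t\le1}|X_t-\psi(t)|<\tfrac14\Big)\ge e^{-\lambda}.$$
For (b), let $\psi$ move straight to the centre of $Q'$ by time $1/2$ and stay there. For (c), let it move straight to the centre of $Q$. $\Box$

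The next lemma is a lower counterpart of (1.4). For nondivergence form operators such bounds are due to Evans (1985) and Fabes and Stroock (1984). We include a proof for martingales, using the covering idea of Krylov and Safonov (1979).

**Lemma 2.2.** *There is $\gamma=\gamma(\Lambda)>0$ with the following property. If $X_0\in Q=[0,1]^2$ and $A$ is a nonempty finite union of dyadic subsquares of $Q$, then*
$$E\nu(A)\ge c|A|^\gamma,\qquad\text{where }\ \nu(A)=\int_0^{\tau_Q}1_A(X_t)\,dt .$$

**Proof.** Call a dyadic square $R\subset Q$ *dense* if $|R\setminus A|\le\eta|R|$. By Lemma 2.1 and (1.4), we can fix $\eta,c_1\in(0,1)$, depending only on $\Lambda$, such that whenever $R$ has a dense quarter and $X_0\in R$,
$$E\int_0^{\tau_R}1_A(X_t)\,dt\ge c_1\max\{|R|,\,E\tau_R\}. \tag{2.1}$$
If $Q$ is dense, so is one of its quarters, and $E\nu(A)\ge c_1$.

Otherwise, let $A'$ be the union of the dyadic parents of the finitely many maximal dense squares. These parents cover $A$ and are not dense. Summing over the maximal ones among them gives $|A|\le(1-\eta)|A'|$.

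Each time $X$ is in $A'$, choose a parent $R$ containing its position, wait until $X$ leaves $R^*$, and then wait for the next time in $A'$. This defines non-overlapping stochastic intervals which cover the time spent in $A'$. Since $R^*\subset Q^*$, an interval that starts before $\tau_Q$ ends no later than $\tau_Q$. Applying (2.1) to each of these intervals gives $E\nu(A)\ge c_1E\nu(A')$.

Replace $A$ by $A'$ and repeat. After $k\le\log|A|/\log(1-\eta)$ steps, $Q$ is dense. Hence $E\nu(A)\ge c_1^{k+1}\ge c_1|A|^\gamma$ with $\gamma=\log c_1/\log(1-\eta)$. $\Box$

We now come to the anticipating estimate. The supremum in it stands inside the expectation, so it does not follow from (1.4). Step 1 of the proof is a version of the principle that a Lipschitz function, here $t\mapsto\langle X\rangle_t$, is nearly affine at most scales; compare Jones (1988).

**Proposition 2.1.** *For every $\epsilon\in(0,1)$ there is $\beta=\beta(\epsilon,\Lambda)>0$ such that, for all $L\ge2$,*
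$$E\sup_A\int_0^11_A(X_t)\,dt\le C_\epsilon L^{-\beta}.$$
*The supremum is over all unions $A$ of at most $L^{2-\epsilon}$ squares of the grid $L^{-1}\mathbb Z^2$.*

**Proof.** Fix an integer $M\ge3$ so large that
$$D:=1+(2\Lambda+4)(1+\log M)\le M^{\epsilon/8}.$$
Define $n$ by $M^{-n}\le L^{-2}<M^{1-n}$. The intervals of level $j$ are the intervals $[iM^{-j},(i+1)M^{-j})\subset[0,1)$. For such an interval $J$, let $s(J)$ be its left endpoint, $J_1,\dots,J_M$ its children from left to right, and $a_J$ the average of $a$ over $J$. Call $J$ *regular* if $\|a_{J_k}-a_J\|\le1/M$ for all $k$.

*Step 1: most times have few irregular ancestors.* Put
$$H(J)=1+2\Lambda^2-\|a_J\|^2\in[1,1+2\Lambda^2],\qquad \kappa=\frac{M^{-3}}{1+2\Lambda^2}.$$
Since $a_J$ is the average of the $a_{J_k}$,
$$\frac1M\sum_kH(J_k)=H(J)-\frac1M\sum_k\|a_{J_k}-a_J\|^2\le\big(1-\kappa1_{\{J\text{ irregular}\}}\big)H(J).$$
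Let $N(t)$ be the number of irregular intervals of levels $0,\dots,n-1$ that contain $t$. Iterating the inequality gives $\int_0^1(1-\kappa)^{-N(t)}dt\le1+2\Lambda^2$. Thus the random set $\Theta=\{t:N(t)\le\epsilon n/8\}$, which is a union of intervals of level $n$, always satisfies
$$|[0,1)\setminus\Theta|\le(1+2\Lambda^2)(1-\kappa)^{\epsilon n/8}. \tag{2.2}$$

*Step 2: an estimate for one level.* Let $r\le t$, let $v>0$, and let $x$ be $\mathcal F_r$-measurable. By Itô's formula, $\exp\{-|X_u-x|^2/(v+2\Lambda(t-u))\}$ is a supermartingale in $u\in[r,t]$. Hence
$$E\big[e^{-|X_t-x|^2/v}\,\big|\,\mathcal F_r\big]\le e^{-|X_r-x|^2/(v+2\Lambda(t-r))}. \tag{2.3}$$
Set
$$\Psi(J)=\exp\Big\{-\frac{|X_{s(J)}-x|^2}{4\Lambda|J|}\Big\}.$$
Call the child $J_k$ *steady* if $\|a_{J_i}-a_{J_1}\|\le2/M$ for all $i<k$. Put $w(J_k)=1$ if $J_k$ is steady and $w(J_k)=1/M$ otherwise. This weight is $\mathcal F_{s(J_k)}$-measurable, and all children of a regular interval are steady. We claim that, if $x$ is $\mathcal F_{s(J)}$-measurable,
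$$E\Big[\sum_{k=1}^Mw(J_k)\Psi(J_k)\,\Big|\,\mathcal F_{s(J)}\Big]\le D\,\Psi(J). \tag{2.4}$$

By shifting and scaling, take $J=[0,M)$ and $J_k=[k-1,k)$. By (2.3), $E[\Psi(J_k)\mid\mathcal F_0]\le\Psi(J)$ for every $k$. So the children that are not steady contribute at most $\Psi(J)$ in total.

For $k\ge2$ and $1\le t\le k-1$, define
$$B_t=(k-2)a_{J_1}+(2\Lambda+2)\mathrm{Id}-(\langle X\rangle_t-\langle X\rangle_1),$$
and let $g(B,y)=(\det B)^{-1/2}e^{-\langle B^{-1}y,y\rangle/2}$. The heat equation for the Gaussian density shows that $g(B_t,X_t-x)$ is a bounded martingale when stopped at the first time the least eigenvalue of $B_t$ reaches $1$.

If $J_k$ is steady, then $2\Lambda\,\mathrm{Id}\le B_{k-1}\le(2\Lambda+4)\mathrm{Id}$. Since $B_t$ decreases in $t$, no stopping then occurs, and
$$\Psi(J_k)\le(2\Lambda+4)\,g(B_{k-1},X_{k-1}-x).$$
Also $k\,\mathrm{Id}\le B_1\le(\Lambda k+2)\mathrm{Id}$. Therefore
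$$E[\Psi(J_k)1_{\{J_k\text{ steady}\}}\mid\mathcal F_0]\le\frac{2\Lambda+4}{k}E\big[e^{-|X_1-x|^2/(2\Lambda k+4)}\,\big|\,\mathcal F_0\big]\le\frac{2\Lambda+4}{k}\Psi(J).$$
The last step uses (2.3) and $2\Lambda k+4+2\Lambda\le4\Lambda M$. The resulting bound also holds for $k=1$. Summing over $k$ proves (2.4).

*Step 3: close pairs of times.* Fix $s\in[0,1)$ and take $x=X_s$. Let $J$ have level $j\le n$ and $s(J)\ge s$. For $J'\subset J$ of level $n$, let $w(J,J')$ be the product of the weights of the intervals of levels $j+1,\dots,n$ that contain $J'$. Iterating (2.4) gives
$$E\sum_{J'}w(J,J')\Psi(J')\le D^n.$$
If $J'\subset\Theta$, then $w(J,J')\ge M^{-\epsilon n/8}$. Moreover $2L^{-2}\le2M|J'|$. So for $t\in J'$,
$$1_\Theta(t)\,1_{\{|X_t-X_s|\le\sqrt2/L\}}\le e^MM^{\epsilon n/8}\,w(J,J')\,e^{-|X_t-x|^2/(2\Lambda|J'|)}.$$
The factor $w(J,J')$ is $\mathcal F_{s(J')}$-measurable. By (2.3), the conditional expectation of the last exponential given $\mathcal F_{s(J')}$ is at most $\Psi(J')$. Hence
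$$E\int_J1_\Theta(t)1_{\{|X_t-X_s|\le\sqrt2/L\}}\,dt\le e^MM^{-n+\epsilon n/8}D^n\le e^ML^{-2+\epsilon/2}.$$
The interval $[s,1)$ is covered by one interval of length $M^{-n}$ and at most $Mn$ such intervals $J$.

For a grid square $R$, put $\mu(R)=\int_\Theta1_R(X_t)\,dt$. Each point lies in at most four grid squares, so
$$E\sum_R\mu(R)^2\le8E\iint_{0\le s<t<1}1_\Theta(t)1_{\{|X_t-X_s|\le\sqrt2/L\}}\,ds\,dt\le C_\epsilon L^{-2+\epsilon/2}\log L. \tag{2.5}$$
By the Cauchy–Schwarz inequality, every admissible $A$ satisfies
$$\int_0^11_A(X_t)\,dt\le|[0,1)\setminus\Theta|+\Big(L^{2-\epsilon}\sum_R\mu(R)^2\Big)^{1/2}.$$
Now use (2.2), (2.5) and $n\ge2\log L/\log M$. $\Box$

The last tool combines the two bounds on occupation times.

**Proposition 2.2.** *For every $\epsilon\in(0,1)$ there are $\phi(\epsilon)\in(0,\epsilon)$ and $L_*(\epsilon)$, depending also on $\Lambda$, with the following property. Let $L\ge L_*(\epsilon)$ be a power of two. Divide a square $Q$ into $L^2$ equal squares, and let $\mathcal E$ be a family of at least $L^{2-\phi(\epsilon)}$ of them. If $X_0\in Q$, then*
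$$P\big(X\text{ visits at least }L^{2-\epsilon}\text{ squares of }\mathcal E\text{ before }\tau_Q\big)\ge L^{-\epsilon}.$$

**Proof.** Take $Q=[0,1]^2$. Choose $\phi=\phi(\epsilon)\in(0,\epsilon)$ with $\gamma\phi<\beta$ and $2\gamma\phi<\epsilon$. Let $A$ be the union of $\mathcal E$, and let $F$ be the event in the statement.

On $F^c$, the time $\nu(A)$ is spent in fewer than $L^{2-\epsilon}$ grid squares. Applying Proposition 2.1 to each time interval $[k,k+1]$, conditionally on $\mathcal F_k$, gives
$$E[\nu(A)1_{F^c}]\le C_\epsilon L^{-\beta}\sum_{k\ge0}P(\tau_Q>k)\le C'_\epsilon L^{-\beta}.$$
Lemma 2.2 gives $E\nu(A)\ge cL^{-\gamma\phi}$. Thus, for large $L$,
$$\tfrac c2L^{-\gamma\phi}\le E[\nu(A)1_F]\le\big(E\tau_Q^2\big)^{1/2}P(F)^{1/2}.$$
The result follows from Lemma 2.1(a) and $2\gamma\phi<\epsilon$. $\Box$

## 3. The multiple points

Our first theorem extends both (1.1) and (1.2).

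**Theorem 3.1.** *Let $1\le\Lambda<\infty$ and $X\in\mathscr M_\Lambda$. Almost surely, for every nondegenerate interval $J\subset[0,\infty)$,*
$$\dim\mathsf M_{\mathfrak c}(J)=2. \tag{3.1}$$
*In particular, $\dim\mathsf M_k(J)=2$ for every $k$.*

**Remark 3.1.** The paths are locally Hölder continuous of every order less than $1/2$. Hence the times $t\in J$ with $X_t\in\mathsf M_{\mathfrak c}(J)$ form a set of dimension one.

A drift may be added, and the ellipticity bounds may be local and random.

**Corollary 3.1.** *Let $dX_t=b_t\,dt+\sigma_t\,dW_t$ be a planar Itô process with progressively measurable coefficients, and put $a=\sigma\sigma^{\mathsf T}$. Suppose that almost surely $b$, $a$ and $a^{-1}$ are bounded on each bounded time interval. Then almost surely (3.1) holds for every nondegenerate interval $J$.*

This covers every weak solution of a planar stochastic differential equation with bounded measurable coefficients and uniformly elliptic diffusion matrix. Uniqueness is not needed.

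For the next corollary, let $\Gamma$ be a compact convex set of positive definite $2\times2$ matrices. Let $\mathscr P$ be the family of martingale laws on path space under which $d\langle X\rangle_t/dt\in\Gamma$. Under $\widehat{\mathbb E}=\sup_{P\in\mathscr P}E_P$, the canonical process is a $G$-Brownian motion with $G(A)=\frac12\sup_{a\in\Gamma}\operatorname{tr}(aA)$. Its upper capacity is $\mathbb V=\sup_{P\in\mathscr P}P$.

**Corollary 3.2.** *Outside a set of $\mathbb V$-capacity zero, planar $G$-Brownian motion satisfies (3.1) for every nondegenerate interval $J$.*

The second theorem shows that nondegeneracy alone is not enough.

**Theorem 3.2.** *Let $W$ be a planar Brownian motion and $\epsilon>0$. There is a predictable $2\times2$ matrix process $\sigma$ such that*
$$E\int_0^\infty\|\sigma_t-\mathrm{Id}\|^2dt<\epsilon,\qquad \det\sigma_t\ne0\quad dt\otimes dP\text{-a.e.},$$
*and $X=\int_0^\cdot\sigma\,dW$ almost surely visits no point three times.*

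**Remark 3.2.** Change time in Theorem 3.2 by the inverse of $\operatorname{tr}\langle X\rangle$. This gives a martingale without triple points for which $\operatorname{tr}a_t=1$ and $\det a_t>0$ almost everywhere. So the failure is caused only by the lack of a uniform lower bound on $a$.

## 4. Proofs of the main results

### 4.1 The uniformly elliptic case

We construct a Cantor set of points together with a Cantor set of visits to each of them. Each additional visit costs some dimension, by Proposition 2.2. We therefore let the number of distinguished visits grow very slowly as the spatial scale decreases.

**Exponents.** For $h\ge0$, define numbers $0<\delta_{h,0}<\dots<\delta_{h,2^h}$ recursively by
$$\delta_{0,1}=\tfrac12,\qquad\delta_{h,i-1}=\phi(\delta_{h,i}/10),\qquad\delta_{h+1,2^{h+1}}=\delta_{h,0}/10.$$
Then $\delta_{h,2^h}\to0$. Choose integers $3\le j_0<j_1<\cdots$ so large that, for all $L\ge2^{j_h}$ and all $\epsilon\in\{\delta_{h,i}/10:1\le i\le2^h\}$,
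$$\begin{gathered}L\ge L_*(\epsilon),\qquad L^{\delta_{h,0}}\ge64,\qquad L^{3\epsilon}\ge\max\{2,1/c_*\},\\ L^{-\epsilon}-\exp\{-L^{2-5\epsilon}/8\}\ge L^{-2\epsilon}.\end{gathered} \tag{4.1}$$
For $j\ge j_0$, put $L_j=2^j$, and let $h(j)=h$ when $j_h\le j<j_{h+1}$. These choices depend only on $\Lambda$.

**Squares.** We may assume $X_0=0$. The only square of generation $j_0$ is $Q_0=[0,1]^2$.

Divide a square of generation $j$ into $L_j^2$ equal squares, numbering rows and columns from $0$. Its *children* are the $L_j^2/64$ squares whose row and column numbers are both congruent to $3$ modulo $8$. They belong to generation $j+1$. As $R$ ranges over the children, the sets $\overline{R^{**}}$ are pairwise disjoint and lie inside the parent.

**Labels and runs.** The *labels* of generation $j$ are the intervals
$$U=[(i-1)2^{-h(j)},\,i2^{-h(j)}],\qquad1\le i\le2^{h(j)}.$$
A *run* in a square $Q$ is a closed time interval that starts when $X$ is in $Q$ and ends at the next exit from $Q^*$. For a square $Q$ and a label $U$ of the same generation we define a run $T(Q,U)$, which may fail to exist.

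The run $T(Q_0,[0,1])$ starts at time $0$. Suppose that $T(Q,U)$ exists, that $Q$ has generation $j$, and that a child $R$ of $Q$ is visited during this run.

- If $h(j+1)=h(j)$, then $T(R,U)$ starts at the first such visit.
- If $h(j+1)=h(j)+1$, let $U^-$ and $U^+$ be the left and right halves of $U$. The run $T(R,U^-)$ starts at the first such visit. The run $T(R,U^+)$ starts at the first return to $R$ after $T(R,U^-)$ ends, provided that $X$ has not left $R^{**}$ in between.

No other runs exist. The runs just defined lie inside $T(Q,U)$, and their endpoints are stopping times. By induction, runs in the same square with different labels are disjoint.

Call a square $R$ *$U$-complete* if $T(R,V)$ exists for every label $V\subset U$ of the generation of $R$.

**Trees.** Let $Q$ have generation $j\le n\le\infty$. A *tree* with root $Q$ and depth $n$ consists of $Q$ and some of its descendants of generations at most $n$, and contains the parent of each member other than $Q$.

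Let $u\in[0,1]$ be a multiple of $2^{-h(j)}$. The tree is *$u$-rich* if each member of generation $k<n$ has at least
$$L_k^{\,2-\delta_{h,i}}\ \text{ children in the tree},\qquad\text{where } h=h(k),\ \ i=u2^{h}.$$
By (4.1), the tree of all descendants is $0$-rich.

**Lemma 4.1.** *Let $j\le n<\infty$ and $h=h(j)$. Let $Q$ be a square of generation $j$, and let $U=[u,u']=[(i-1)2^{-h},i2^{-h}]$. Let $S$ be the starting time of $T(Q,U)$, with $S=\infty$ if this run does not exist. Let $\mathcal T$ be an $\mathcal F_S$-measurable $u$-rich tree with root $Q$ and depth $n$.*

*Then on $\{S<\infty\}$, with conditional probability at least $L_j^{-\delta_{h,i}/5}$ given $\mathcal F_S$, the tree $\mathcal T$ contains a $u'$-rich tree with the same root and depth, all of whose members are $U$-complete.*

**Proof.** The event in the conclusion is decided by the end of $T(Q,U)$. We fix $n$ and use downward induction on $j$. The case $j=n$ is trivial.

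Let $j<n$, and put $L=L_j$, $\epsilon=\delta_{h,i}/10$ and $N=\lceil L^{2-\epsilon}\rceil$. The square $Q$ has at least $L^{2-\phi(\epsilon)}$ children in $\mathcal T$. By Proposition 2.2, with conditional probability at least $L^{-\epsilon}$, at least $N$ of them are visited during $T(Q,U)$.

Call a visited child $R$ *successful* if the part of $\mathcal T$ rooted at $R$ contains a $u'$-rich tree with root $R$ and depth $n$ whose members are all $U$-complete. We claim that, given the past at the first visit to $R$ during $T(Q,U)$, the probability of success is at least
$$p:=L^{-4\epsilon}. \tag{4.2}$$

If $h(j+1)=h$, the induction hypothesis gives the lower bound $(2L)^{-2\epsilon}\ge p$.

Suppose that $h(j+1)=h+1$, and let $u''$ be the midpoint of $U$. All the exponents $\delta_{h+1,\cdot}$ are at most $\epsilon$. So, by induction, the run $T(R,U^-)$ produces a $u''$-rich subtree of $U^-$-complete squares with conditional probability at least $(2L)^{-\epsilon/5}$. There are only finitely many possible subtrees, so we can select one by a fixed rule at the end of this run.

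By Lemma 2.1(c), the run $T(R,U^+)$ then exists with conditional probability at least $c_*$. Apply the induction hypothesis to this second run and the selected subtree. With conditional probability at least $(2L)^{-\epsilon/5}$, we obtain a $u'$-rich subtree whose members are both $U^-$-complete and $U^+$-complete, and hence $U$-complete. The product of the three bounds is at least $c_*L^{-\epsilon}\ge p$, by (4.1). This proves (4.2).

List the visited children in the order of their first visits. The success of $R$ is decided by the time $X$ leaves $R^{**}$, and therefore before the next child is reached. Let $\xi_k$ be the indicator that the $k$th child is successful, with $\xi_k=1$ if there is no $k$th child. By (4.2), conditionally on $\mathcal F_S$, the sum $\xi_1+\dots+\xi_N$ stochastically dominates a binomial variable with parameters $N$ and $p$. Chernoff's bound gives
$$P\big(\xi_1+\dots+\xi_N<pN/2\,\big|\,\mathcal F_S\big)\le e^{-pN/8}\le\exp\{-L^{2-5\epsilon}/8\}.$$
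By (4.1), with conditional probability at least $L^{-2\epsilon}=L^{-\delta_{h,i}/5}$, the number of successful children is at least
$$pN/2\ge L^{2-10\epsilon}=L^{2-\delta_{h,i}}.$$
Their subtrees, together with $Q$, form the required tree. $\Box$

**Proof of Theorem 3.1.** Let $F_n$ be the event that there is a $1$-rich tree with root $Q_0$ and depth $n$ whose members are all $[0,1]$-complete. Lemma 4.1, applied to the tree of all descendants, gives
$$P(F_n)\ge q:=L_{j_0}^{-1/10}.$$
The events $F_n$ decrease, so $F=\bigcap_nF_n$ also has probability at least $q$. There are finitely many trees of each finite depth. By König's lemma, on $F$ there is a $1$-rich tree of infinite depth whose members are all $[0,1]$-complete. Let $Z$ be the set of limit points of its branches.

We first show that $\dim Z=2$. Let $\ell_j=\prod_{j_0\le k<j}L_k^{-1}$ be the side length in generation $j$. Distribute unit mass on $Z$ by splitting the mass of each member equally among its children in the tree. Since $\delta_{h,2^h}\to0$, a square of generation $j$ receives mass at most $\ell_j^{2-o(1)}$.

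A ball of radius $r\in[\ell_{j+1},\ell_j)$ meets a bounded number of squares of generation $j$, and $\log\ell_{j+1}/\log\ell_j\to1$. Its mass is therefore at most $r^{2-o(1)}$, uniformly in its centre. The mass distribution principle gives $\dim Z=2$.

Next let $x\in Z$ be the limit of a branch $(R_j)_{j\ge j_0}$. For each nested sequence $(U_j)$ of labels, the runs $T(R_j,U_j)$ are nested nonempty compact intervals. A time $t$ in their intersection satisfies $X_t\in\overline{R_j^*}$ for every $j$, so $X_t=x$. Different sequences of labels give different times, because runs in one square with different labels are disjoint. Since $h(j)\to\infty$, there are continuum many sequences. Thus
$$Z\subset\mathsf M_{\mathfrak c}([0,\tau_{Q_0}]).$$

By Lemma 2.1(a), there is $t_*=t_*(\Lambda)$ such that $F\cap\{\tau_{Q_0}\le t_*\}$ has probability at least $q/2$ for every process in $\mathscr M_\Lambda$ starting at $0$. This event is determined by the path on $[0,t_*]$.

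Given an interval $J$ with rational endpoints, divide it into $m$ equal parts. On each part, translate and rescale the increments of $X$ so that the part has length $t_*$. Conditionally on the past, the corresponding event has probability at least $q/2$. Hence all $m$ events fail with probability at most $(1-q/2)^m$, and any one of them implies (3.1) for $J$. Let $m\to\infty$, and take the intersection over all rational intervals. $\Box$

**Proof of Corollaries 3.1 and 3.2.** For Corollary 3.1, fix an integer $m$. Keep $(b_t,\sigma_t)$ at those times $t\le m$ at which $|b_t|\le m$ and $m^{-1}\mathrm{Id}\le a_t\le m\,\mathrm{Id}$. At all other times, replace it by $(0,\sigma^0)$, where $\sigma^0$ is a fixed matrix with $\sigma^0(\sigma^0)^{\mathsf T}=\mathrm{Id}$. Call the resulting process $X^m$.

By Girsanov's theorem, $\sqrt m\,(X^m-X_0)$ belongs to $\mathscr M_{m^2}$ under an equivalent measure. So $X^m$ satisfies the conclusion almost surely. For each $t$, almost surely $X^m=X$ on $[0,t]$ for all large $m$. This proves Corollary 3.1.

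For Corollary 3.2, a fixed multiple of the canonical process belongs to one class $\mathscr M_\Lambda$ under all $P\in\mathscr P$. The exceptional set in the proof of Theorem 3.1 is a Borel set of paths that depends only on $\Lambda$. It is null for each $P\in\mathscr P$. $\Box$

### 4.2 The case without uniform ellipticity

**Proof of Theorem 3.2.** Let $\mathscr A$ be the complete metric space of predictable $\sigma$ with $\sigma-\mathrm{Id}\in L^2(dt\otimes dP)$, equipped with the $L^2$ distance. By Doob's inequality, convergence in $\mathscr A$ implies uniform convergence in probability of $X=\int\sigma\,dW$.

Call $\sigma$ *simple* if it takes finitely many values, all invertible, is constant on each interval of a finite deterministic partition with dyadic endpoints, and equals $\mathrm{Id}$ after the last partition point. Simple processes are dense in $\mathscr A$.

For $m\ge1$ and disjoint compact intervals $I_1<I_2<I_3$ with dyadic endpoints, consider the sets
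$$\begin{aligned}\mathscr O_m&=\Big\{\sigma:E\int_0^\infty e^{-t}1_{\{\det\sigma_t=0\}}\,dt<\frac1m\Big\},\\ \mathscr O_m(I_1,I_2,I_3)&=\Big\{\sigma:P\big(X(I_1)\cap X(I_2)\cap X(I_3)\ne\emptyset\big)<\frac1m\Big\}.\end{aligned}$$
They are open, because the events involved are given by closed conditions on matrices and on paths, respectively. The set $\mathscr O_m$ contains all simple processes, so it is dense. We show that $\mathscr O_m(I_1,I_2,I_3)$ is dense too. By Baire's theorem, the intersection of this countable family is then dense, which proves the theorem.

Fix a simple $\sigma$ whose partition includes the endpoints of $I_1,I_2,I_3$. Let $\mathcal D$ be the finite set of directions of the columns of its values. We modify $\sigma$ first on $I_2$ and then on $I_3$, by the following operation.

Let $i\in\{2,3\}$ and $s=\max I_{i-1}$. Let $K$ be an $\mathcal F_s$-measurable compact set of zero area, and let $K^\rho$ be its closed $\rho$-neighbourhood. Take a dyadic grid $t_k=k\Delta$ refining the partition, and proceed successively through the grid steps in $I_i$. If $X_{t_k}\in K^\rho$, replace $\sigma$ by
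$$\sqrt2\,\sigma\pi_1\ \text{ on the first half of the step},\qquad\sqrt2\,\sigma\pi_2\ \text{ on the second half},$$
where $\pi_1,\pi_2$ are the coordinate projections. Here $X$ denotes the modified process. At all other times, $\sigma$ remains the same function of $(t,\omega)$.

Whether or not a step is modified, its increment is conditionally $N(0,\Delta\sigma\sigma^{\mathsf T})$, where $\sigma$ is the original value. We draw three conclusions.

*(i) The modification is small.* Let $r$ be the left endpoint of the partition interval containing the step that starts at $t_k$. Given $\mathcal F_r$, the increment $X_{t_k}-X_r$ is Gaussian with covariance $(t_k-r)\sigma\sigma^{\mathsf T}$. So, if $t_k>r$, this step is modified with probability at most $E\min\{1,C_\sigma|K^\rho|/(t_k-r)\}$. The expected total length of the modified steps is therefore at most
$$C_\sigma\Delta+C_\sigma\int_0^{\max I_3}E\min\{1,C_\sigma|K^\rho|/t\}\,dt.$$
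This tends to zero as $\rho,\Delta\to0$, since $|K|=0$. All matrices involved are bounded, so the change in $\mathscr A$ tends to zero as well.

*(ii) With high probability, $K$ is met only along finitely many lines.* Let $\mathcal L$ be the union of the lines through the points $X_{t_k}$, $t_k\in I_i$, with directions in $\mathcal D$. During a modified step the path lies in $\mathcal L$. During an unmodified step it can reach $K$ only by moving more than $\rho$. The fourth moment maximal inequality gives
$$P\big(X(I_i)\cap K\not\subset\mathcal L\big)\le C_\sigma\Delta\rho^{-4}.$$

*(iii) The lines are in general position.* For each $t_k\in I_i$, the conditional law of $X_{t_k}$ given $\mathcal F_s$ is absolutely continuous. Indeed, the preceding grid step starts no earlier than $s$ and has a nondegenerate conditionally Gaussian increment.

First apply the operation on $I_2$ with $K=X(I_1)$. This set is a finite union of affine images of planar Brownian paths, so it has zero area (Mörters and Peres, 2010, Chapter 2). By (iii) and Fubini's theorem, the compact set $K'=K\cap\mathcal L$ almost surely has zero length. By (ii), taking $\rho$ and then $\Delta$ small,
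$$X(I_1)\cap X(I_2)\subset K'$$
with probability greater than $1-1/(2m)$.

Now apply the operation on $I_3$ with $K'$ in place of $K$. Every orthogonal projection of $K'$ onto a line has zero length. By (iii), the new lines almost surely miss $K'$. By (ii), we can therefore arrange that
$$X(I_3)\cap K'=\emptyset$$
with probability greater than $1-1/(2m)$.

The modified volatility belongs to $\mathscr O_m(I_1,I_2,I_3)$, and by (i) it can be taken arbitrarily close to $\sigma$. This proves density and completes the proof. $\Box$
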